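\documentclass[DIV=11]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\DeclareMathOperator{\concnt}{k}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\cyc}{cyc}
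\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\makeatletter
\def\blankfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{The hardness of approximately enumerating orbits and conjugacy classes of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
\small
We prove that the number of orbits of a permutation group on the $r$-colourings of its points is NP-hard to approximate, even within an exponential factor, for each fixed $r\ge 2$.
Moreover, these orbits cannot be sampled almost uniformly in polynomial time unless $\NP=\RP$.
This answers a question of Goldberg and Jerrum on the algorithmic content of P\'olya's theory.
Hard instances exist among $p$-groups for every prime $p$; for $p=2$, they are subgroups of graphical groups.
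We also show that class numbers of graphical groups over any fixed finite field are hard to compute and to approximate.
\end{abstract}

\blankfootnote{\noindent\textit{2020 Mathematics Subject Classification.} 20B40, 20D15, 20E45, 05A15, 68Q17}

\section{Introduction}

\subsection{Graphical groups}
\label{ss:graphical}

Graphs are finite and, with the exception of the graphs $H_q$ in \S\ref{s:classes}, simple.
Let $\Gamma=(V,E)$ have $n$ vertices and $m$ edges, and orient its edges arbitrarily.
The \textbf{graphical group} $\GG_\Gamma(\FF_q)$ of Rossmann and Voll~\cite{RV24} is the set $\FF_q^V\times\FF_q^E$ with multiplication
\begin{equation}
\label{eq:mult}
(x,z)(x',z')=\bigl(x+x',\,(z_{uv}+z'_{uv}+x_ux'_v)_{(u,v)\in E}\bigr).
\end{equation}
Up to a change of coordinates, this is the description in \cite[\S 2.2]{Ros22}.
The group has nilpotency class at most $2$.
Each edge $(u,v)$ gives rise to an action on $\FF_q^2$, namely
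\begin{equation}
\label{eq:action}
(i,j)\cdot(x,z)=(i+x_u,\ j+ix_v+z_{uv}),
\end{equation}
and each vertex $v$ gives rise to an action on $\FF_q$ via translation by $x_v$.
Taken together, these actions embed $\GG_\Gamma(\FF_q)$ into the symmetric group of degree $q^2m+qn$.

This article is concerned with the following question.
Given generators of a finite permutation group, how hard is it to count its conjugacy classes, or its orbits on colourings, if we are content with a rough estimate?

\subsection{Known results: class numbers}

Let $\concnt(G)$ be the number of conjugacy classes of $G$.
By \cite{RV24}, there is a polynomial $f_\Gamma(X)$ with $f_\Gamma(q)=\concnt(\GG_\Gamma(\FF_q))$ for all $q$.
Rossmann~\cite{Ros22} found an explicit formula for it.
He also proved that symbolically enumerating the classes of each size is NP-hard, and he asked whether the same is true of computing $f_\Gamma(X)$.
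Carnevale, Prosperi, and Rossmann~\cite{CPR26} recently confirmed this by showing that the degree of $f_\Gamma(X)$ is NP-hard to compute.
Both hardness results treat $q$ as a variable.

\subsection{Known results: P\'olya's counting problem}

Let $G\le\Sym(\Omega)$, where $\card\Omega=d$.
For an integer $r\ge 2$, let $\orb_r(G)$ be the number of orbits of $G$ on the set of \textbf{colourings} $\Omega\to\{1,\dotsc,r\}$.
If $\cyc(g)$ denotes the number of cycles of $g$, including fixed points, then
\begin{equation}
\label{eq:polya}
\orb_r(G)=\frac1{\card G}\sum_{g\in G}r^{\cyc(g)}.
\end{equation}
This formula underlies the classical enumeration of necklaces, unlabelled graphs, and chemical isomers.
As $G$ may have exponentially many elements, it does not amount to an efficient algorithm, and exact evaluation is indeed \#P-hard~\cite{Gol93}.

In the early 1990s, Goldberg and Jerrum raised the following problem; see \cite{Gol93,Jer93} and the survey \cite{Gol01}.

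\begin{question}
\label{qu:GJ}
Fix $r\ge2$.
Given generators of $G$, can one approximate $\orb_r(G)$, or sample an orbit of colourings almost uniformly, in randomised polynomial time?
\end{question}

When $r$ is a positive rational number which is \textit{not} an integer, the right-hand side of \eqref{eq:polya} was known early on to be hard to approximate unless $\NP=\RP$; see \cite{Gol01}.
Such values of $r$ do not count orbits.
For integers, the strongest result known to us is the partial answer of Goldberg and Jerrum~\cite{GJ13}: approximating $\orb_r(G)$ is at least as hard as the problem \#BIS of approximately counting independent sets in bipartite graphs.
The latter problem was introduced in \cite{DGGJ04} as a candidate for one of intermediate complexity, so this falls short of NP-hardness.

\subsection{Main results}

A number $y$ \textbf{approximates} $Z>0$ \textbf{within a factor} $\rho$ if $Z/\rho\le y\le\rho Z$.
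Permutation groups are always given by lists of generators.
Our main result answers the first part of Question~\ref{qu:GJ}.

\begin{thmabc}
\label{thm:count}
Let $r\ge2$ be an integer and let $p$ be a prime.
There exists $\varepsilon>0$ such that it is NP-hard to approximate $\orb_r(G)$ within a factor $2^{\varepsilon d}$ for permutation groups $G$ of degree $d$.
This holds even if $G$ is a $p$-group whose orbits on points have length at most $p^2$.
\end{thmabc}

In particular, there is no fully polynomial randomised approximation scheme unless $\NP=\RP$.
Since $1\le\orb_r(G)\le r^d$, the factor is optimal up to the value of $\varepsilon$.
The second part of Question~\ref{qu:GJ} has a negative answer as well.

\begin{thmabc}
\label{thm:sample}
Let $r$ and $p$ be as above and let $\eta>0$.
Suppose that a randomised polynomial-time algorithm, given a group $G$ as in Theorem~\ref{thm:count}, outputs a colouring whose orbit has total variation distance at most $1-\eta$ from the uniform distribution on orbits.
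Then $\NP=\RP$.
\end{thmabc}

For $p=2$, the hard instances are subgroups of $\GG_\Gamma(\FF_2)$ acting via \eqref{eq:action}, where $\Gamma$ is a disjoint union of edges.
They have class at most $2$ and exponent at most $4$.

Our third theorem strengthens the hardness results for $f_\Gamma(X)$ from \cite{CPR26}: a single value of this polynomial is already intractable.

\begin{thmabc}
\label{thm:classes}
Fix a prime power $q$.
\begin{enumerate}[(i)]
\item Computing $\concnt(\GG_\Gamma(\FF_q))$ from $\Gamma$ is \#P-hard.
\item There exists $\varepsilon>0$ such that it is NP-hard to approximate $\concnt(\GG_\Gamma(\FF_q))$ within a factor $2^{\varepsilon n}$ for graphs $\Gamma$ with $n$ vertices.
This holds even for graphs whose maximum degree is bounded in terms of $q$.
\end{enumerate}
\end{thmabc}

\begin{corabc}
\label{cor:perm}
Fix a prime $p$.
For $p$-subgroups $G\le\Sym(d)$ of class at most $2$, the number $\concnt(G)$ is \#P-hard to compute and, for some $\varepsilon>0$, NP-hard to approximate within a factor $2^{\varepsilon d}$.
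\end{corabc}

\subsection{Related work: ferromagnets and the Burnside process}

The lower bound in \cite{GJ13} uses elementary abelian $2$-groups with orbits of length at most $2$.
For such a group $G$, the sum \eqref{eq:polya} is the partition function of a ferromagnetic Ising model.
Griffiths' second inequality (see \cite{KS68}) then shows that distinct subgroups $G_1,G_2$ of index $2$ satisfy
\[
\orb_r(G)\,\orb_r(G_1\cap G_2)\ge\orb_r(G_1)\,\orb_r(G_2).
\]
Positive correlation of this kind makes it difficult to encode mutually exclusive choices.
Our starting point is that the inequality fails for the smallest non-abelian graphical group.

\begin{ex}
Let $\Gamma$ be a single edge.
Then $\GG_\Gamma(\FF_2)$ is the symmetry group of a square.
It has $6$ orbits on the $2$-colourings of the corners.
Its two Klein four-subgroups have $9$ and $7$ orbits, and their intersection has $10$.
We have $6\cdot10<9\cdot7$.
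\end{ex}

We amplify this small defect using linear codes.
Replacing each vertex of a graph by a gadget with two phases is an established technique; see e.g.\ \cite{DFJ02,Sly10}.
The weakening of interactions in Lemma~\ref{lem:weak} is the usual series composition of spin systems, and Lemma~\ref{lem:code} is a standard existence statement for intersecting codes; cf.\ \cite{CL85}.

Theorem~\ref{thm:classes} is easier.
It rests on recognising $\concnt(\GG_\Gamma(\FF_q))$ as a partition function of the Widom--Rowlinson model.
Given this, part~(i) follows from a theorem of Dyer and Greenhill.
The reduction in part~(ii) is of the type used for that model in \cite{DGGJ04}; see also \cite{Kel03}.
Pendant vertices play a role in \cite{CPR26} too.

Jerrum~\cite{Jer93} proposed a Markov chain, the Burnside process, for the sampling problem in Question~\ref{qu:GJ}.
Goldberg and Jerrum~\cite{GJ02} showed that this particular chain can mix slowly.
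Theorem~\ref{thm:sample} rules out every efficient replacement unless $\NP=\RP$.

\subsection{Open problem: abelian groups}

A $p$-group whose orbits have length less than $p^2$ is elementary abelian.
Our construction needs non-abelian groups, and it leaves the following unanswered.

\begin{question}
Is it NP-hard to approximate $\orb_r(G)$ for abelian permutation groups $G$?
\end{question}

\subsection{Overview}

In \S\ref{s:indep}, we recall the NP-hard problem from which all our inapproximability results are derived.
Theorem~\ref{thm:classes} and Corollary~\ref{cor:perm} are proved in \S\ref{s:classes}.
In \S\ref{s:networks}, we attach permutation groups to systems of linear forms and compute their numbers of orbits.
We use these groups to simulate independent sets in \S\ref{s:simulate}, and we deduce Theorems~\ref{thm:count}--\ref{thm:sample} in \S\ref{s:proofs}.
Two further consequences are recorded in \S\ref{s:app}.

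\subsection{\textit{Notation}}

Groups act on the right.
We write $\alpha(\Gamma)$ for the independence number of $\Gamma$ and $e(U)$ for the number of edges with both ends in $U\subset V$.
For a family of vectors $x=(x_v)_{v\in V}$, let $\supp(x)=\{v:x_v\ne0\}$.
For $a\in\FF_p$, let $[a]=0$ if $a=0$ and $[a]=1$ otherwise.

\section{Independent sets}
\label{s:indep}

The following is a well-known consequence of the PCP theorem.

\begin{thm}[{\cite{ALMSS98,PY91}}]
\label{thm:gap}
There are an integer $\Delta\ge1$ and a rational number $\delta>0$ with the following property.
Given an integer $s$ and a graph $\Gamma$ with $n$ vertices and maximum degree at most $\Delta$, it is NP-hard to distinguish between $\alpha(\Gamma)\ge s$ and $\alpha(\Gamma)\le s-\delta n$.
\end{thm}

We fix $\Delta$ and $\delta$ from now on, and we call graphs of maximum degree at most $\Delta$ \textbf{sparse}.

\begin{lemma}
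\label{lem:transfer}
Let $c\ge1$ and $\Lambda$ be rational constants with $\Lambda^\delta\ge8c^2$.
Suppose that a function $Z$ satisfies
\[
c^{-n}\Lambda^{\alpha(\Gamma)}\le Z(\Gamma)\le c^n\Lambda^{\alpha(\Gamma)}
\]
for all sparse graphs $\Gamma$, where $n$ is the number of vertices.
Then it is NP-hard to approximate $Z(\Gamma)$ within a factor $2^n$.
\end{lemma}
\begin{proof}
If $\alpha(\Gamma)\ge s$, then each such approximation is at least $(2c)^{-n}\Lambda^s$.
If $\alpha(\Gamma)\le s-\delta n$, then it is at most $(2c)^n\Lambda^{s-\delta n}\le(4c)^{-n}\Lambda^s$.
\end{proof}

A randomised approximation algorithm with bounded error would likewise yield $\NP\subset\mathrm{BPP}$, and hence $\NP=\RP$ by \cite{Ko82}.
We also note that deleting one end of each edge inside $U\subset V$ leaves an independent set.
Hence,
\begin{equation}
\label{eq:delete}
\card U-e(U)\le\alpha(\Gamma).
\end{equation}

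\section{Class numbers of graphical groups}
\label{s:classes}

Let $H_q$ be the graph with vertex set $\FF_q^2$ in which two vectors are adjacent if and only if they are linearly dependent; every vertex carries a loop.
Let $\Hom(\Gamma,H_q)$ be the set of graph homomorphisms $\Gamma\to H_q$.

\begin{prop}
\label{prop:WR}
$\concnt(\GG_\Gamma(\FF_q))=q^{m-n}\,\card{\Hom(\Gamma,H_q)}$.
\end{prop}
\begin{proof}
By \eqref{eq:mult}, elements $(x,z)$ and $(x',z')$ commute if and only if $x_ux'_v=x'_ux_v$ for every edge $(u,v)$.
This says that $v\mapsto(x_v,x'_v)$ is a homomorphism $\Gamma\to H_q$.
The number of commuting pairs is therefore $q^{2m}\card{\Hom(\Gamma,H_q)}$.
Dividing by the group order $q^{m+n}$ gives the class number.
\end{proof}

Thus, we are counting the configurations of a Widom--Rowlinson model with $q+1$ types of particles, one for each line in $\FF_q^2$, each of activity $q-1$.

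Give the zero vector of $\FF_q^2$ the weight $1$ and every other vector the weight $q^{-1}$.
The total weights of the plane and of a line are
\[
P=1+\frac{q^2-1}q\qquad\text{and}\qquad Q=1+\frac{q-1}q,
\]
respectively.
We have $P-Q^2=(q-1)^3/q^2>0$.
Given $h\ge1$, we may thus choose $\ell\ge1$ with $Q^{2\ell+h}\le P^\ell$.

Let $\Gamma'$ be the graph whose vertex set is a disjoint union of sets $A_v$ and $B_v$ for $v\in V$, where $\card{A_v}=\ell+h$ and $\card{B_v}=\ell$.
We include all edges between $A_v$ and $B_v$, and all edges between $A_u$ and $A_v$ whenever $u$ and $v$ are adjacent in $\Gamma$.
Define
\[
Y(\Gamma)=\sum_{f\in\Hom(\Gamma',H_q)}q^{-\card{\supp(f)}}.
\]

\begin{lemma}
\label{lem:Y}
$P^{\ell n+h\alpha(\Gamma)}\le Y(\Gamma)\le(q+3)^nP^{\ell n+h\alpha(\Gamma)}$.
\end{lemma}
\begin{proof}
Let $I$ be an independent set of maximal size.
Every map which vanishes on $B_v$ for $v\in I$ and on $A_v$ for $v\notin I$ is a homomorphism.
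These maps have total weight $P^{(\ell+h)\card I+\ell(n-\card I)}$, which proves the lower bound.

For a homomorphism $f$, let $S_v$ be the span of $f(A_v)$.
There are at most $(q+3)^n$ possible families $(S_v)_{v\in V}$.
Fix one of them and consider the total weight of the possible restrictions of $f$ to $A_v\cup B_v$.
\begin{itemize}
\item If $S_v=0$, then this weight is at most $P^\ell$.
\item If $S_v$ is a line, then $f(A_v\cup B_v)\subset S_v$, and the weight is at most $Q^{2\ell+h}\le P^\ell$.
\item If $S_v=\FF_q^2$, then $f$ vanishes on $B_v$, and the weight is at most $P^{\ell+h}$.
\end{itemize}
In the last case, $S_u=0$ for all neighbours $u$ of $v$.
This case therefore occurs for at most $\alpha(\Gamma)$ vertices, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Dyer and Greenhill~\cite{DG00} proved that counting homomorphisms into a fixed graph $H$ is \#P-complete unless each connected component of $H$ is either a complete graph with all loops or a complete bipartite graph without loops.
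The graph $H_q$ is connected, has loops, and is not complete.
Part~(i) thus follows from Proposition~\ref{prop:WR}.

For (ii), choose $h$ with $P^{h\delta}\ge8(q+3)^2$ and then choose $\ell$ as above.
By Lemmas~\ref{lem:transfer} and~\ref{lem:Y}, it is NP-hard to approximate $Y(\Gamma)$ within a factor $2^n$ for sparse $\Gamma$.
The graph $\Gamma'$ has $n'=(2\ell+h)n$ vertices.
Let $\Gamma''$ be obtained by attaching a pendant vertex to each of them.
The image of a pendant vertex can be chosen in $q^2$ ways if its neighbour is mapped to zero, and in $q$ ways otherwise.
Hence, $\card{\Hom(\Gamma'',H_q)}=q^{2n'}Y(\Gamma)$.
As $\Gamma''$ has $2n'$ vertices and bounded degree, Proposition~\ref{prop:WR} yields (ii) with $\varepsilon=1/(4\ell+2h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Take $q=p$ and use the embedding from \S\ref{ss:graphical}.
For graphs of bounded degree, the resulting permutation groups have degree $O(n)$.
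\end{proof}

\section{Permutation groups from linear forms}
\label{s:networks}

Throughout \S\S\ref{s:networks}--\ref{s:proofs}, the prime $p$ and the integer $r\ge2$ are fixed.
Vector spaces are finite-dimensional over $\FF_p$.

\subsection{Cycles in a wreath product}

Let $W\approx C_p\wr C_p$ be the group of all permutations of $\FF_p^2$ of the form
\[
g\colon(i,j)\mapsto(i+b,\ j+t(i)),
\]
where $b\in\FF_p$ and $t\colon\FF_p\to\FF_p$ is any function.
For $p=2$, every such $t$ is affine, so $W$ is the graphical group of an edge acting via \eqref{eq:action}.
The map
\[
\pi\colon W\to\FF_p^2,\qquad g\mapsto\Bigl(\sum_{i\in\FF_p}t(i),\ b\Bigr)
\]
is a surjective homomorphism whose fibres have size $p^{p-1}$.
For $(a,b)\in\FF_p^2$, define
\[
F(a,b)=\frac1{p^{p-1}}\sum_{\pi(g)=(a,b)}r^{\cyc(g)}.
\]

Let $\nu=(r^p-r)/p$ and $\mu=\nu+r$.
Then $0<\nu<\mu$, and
\begin{equation}
\label{eq:munu}
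r=\mu-\nu,\qquad r^p=\mu+(p-1)\nu.
\end{equation}
Let $\psi$ be the sum of the non-trivial characters of $\FF_p$, so that $\psi(0)=p-1$ and $\psi(a)=-1$ for $a\ne0$.
With respect to the convolution $(f*f')(a)=\frac1p\sum_{e\in\FF_p}f(a-e)f'(e)$, we have
\begin{equation}
\label{eq:conv}
1*1=1,\qquad1*\psi=0,\qquad\psi*\psi=\psi.
\end{equation}

\begin{prop}
\label{prop:F}
\quad
\begin{enumerate}[(i)]
\item $F(a,0)=\mu^p+\nu^p\psi(a)$ for all $a$.
If $b\ne0$, then $F(0,b)=r^p$, and $F(a,b)=r$ for $a\ne0$.
\item $F(0,0)F(1,1)<F(1,0)F(0,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be as above and $\pi(g)=(a,b)$.
Suppose that $b\ne0$.
Then every cycle of $g$ has length divisible by $p$, and $g^p$ is the map $(i,j)\mapsto(i,j+a)$.
Hence, $g$ has $p$ cycles if $a=0$ and one cycle otherwise.

Suppose that $b=0$.
On $\{i\}\times\FF_p$, the permutation $g$ has $p$ cycles if $t(i)=0$ and one cycle otherwise.
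By \eqref{eq:munu}, we obtain $r^{\cyc(g)}=\prod_i(\mu+\nu\psi(t(i)))$.
Thus, $F(\,\cdot\,,0)$ is the $p$-fold convolution power of $\mu+\nu\psi$, and (i) follows from \eqref{eq:conv}.

Using (i) and \eqref{eq:munu}, we find that
\begin{align*}
F(1,0)F(0,1)-F(0,0)F(1,1)
&=(\mu^p-\nu^p)\bigl(\mu+(p-1)\nu\bigr)-\bigl(\mu^p+(p-1)\nu^p\bigr)(\mu-\nu)\\
&=p\mu\nu\,(\mu^{p-1}-\nu^{p-1})>0.\qedhere
\end{align*}
\end{proof}

\subsection{Networks and their groups}

A \textbf{network} $\cN$ consists of a vector space $X$ and a finite family of linear maps $\phi_j\colon X\to\FF_p^2$, indexed by $j\in J$.
The \textbf{weight} of $x\in X$ is
\[
w_\cN(x)=\prod_{j\in J}F(\phi_j(x)).
\]
Define a group
\[
\tilde G_\cN=\bigl\{(x,g)\in X\times W^J:\pi(g_j)=\phi_j(x)\text{ for all }j\in J\bigr\},
\]
and let $G_\cN$ be its image in $W^J$.
Then $G_\cN$ is a $p$-group of permutations of $J\times\FF_p^2$, and its orbits on points have length at most $p^2$.
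It is generated by the $\card J$ copies of $\ker(\pi)$ together with lifts of the elements of a basis of $X$.
Generators can therefore be computed from $\cN$ in polynomial time.
The group $\tilde G_\cN$ acts on colourings of $J\times\FF_p^2$ through $G_\cN$, with the same orbits.

\begin{prop}
\label{prop:network}
\quad
\begin{enumerate}[(i)]
\item $\orb_r(G_\cN)=\card X^{-1}\sum_{x\in X}w_\cN(x)$.
\item Each colouring $\omega$ determines a subspace $S(\omega)\subset X$, computable in polynomial time and depending only on the orbit of $\omega$, such that the following holds.
If the orbit of $\omega$ is uniformly distributed and $x$ is then drawn uniformly from $S(\omega)$, the distribution of $x$ is proportional to $w_\cN$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of pairs $((x,g),\omega)$, where $(x,g)\in\tilde G_\cN$ and $\omega$ is a colouring fixed by $g$.
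By the definition of $F$, exactly $p^{(p-1)\card J}w_\cN(x)$ of these pairs involve a given $x\in X$.
On the other hand, each orbit of colourings accounts for exactly $\card{\tilde G_\cN}=p^{(p-1)\card J}\card X$ pairs.
This proves~(i).

Let $W_j\le W$ be the stabiliser of the restriction of $\omega$ to $\{j\}\times\FF_p^2$.
The image in $X$ of the stabiliser of $\omega$ in $\tilde G_\cN$ is
\[
S(\omega)=\{x\in X:\phi_j(x)\in\pi(W_j)\text{ for all }j\in J\}.
\]
As $W$ is a fixed group, this subspace can be computed by linear algebra.
Conjugate stabilisers have the same image in the abelian group $X$, so $S(\omega)$ only depends on the orbit of $\omega$.
Now choose an element of $\mathcal P$ uniformly at random.
By the first paragraph, the orbit of $\omega$ is uniform and the distribution of $x$ is proportional to $w_\cN$.
Conditionally on $\omega$, the element $(x,g)$ is uniform in the stabiliser of $\omega$, whence $x$ is uniform in $S(\omega)$.
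This proves~(ii).
\end{proof}

\subsection{Realisable functions}

Let $X_0$ be a vector space.
We call $f\colon X_0\to\QQ_{>0}$ \textbf{realisable} if there are a network $\cN$ on some space $X_0\oplus X_1$ and a constant $\kappa\in\QQ_{>0}$ such that
\[
f(x_0)=\kappa\sum_{x_1\in X_1}w_\cN(x_0,x_1)\qquad(x_0\in X_0).
\]
Realisable functions are closed under positive rational multiples, precomposition with linear maps, and summation over some of the variables.
They are also closed under products: take the union of the two families of linear maps, keeping the auxiliary variables disjoint.

The function $F$ is realisable.
Let
\[
\sigma=F(1,0)/F(0,0);
\]
then $0<\sigma<1$ by Proposition~\ref{prop:F}(i).
The function $a\mapsto\sigma^{[a]}=F(a,0)/F(0,0)$ on $\FF_p$ is realisable as well.

\section{Simulating independent sets}
\label{s:simulate}

Proposition~\ref{prop:F}(ii) says that $F$ penalises two non-zero arguments more heavily than it would if they contributed independently.
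However, $F$ also penalises each non-zero argument on its own.
We first make the second effect small without losing the first.

\begin{lemma}
\label{lem:weak}
Let $0<\gamma<1$.
There is a realisable function on $\FF_p^2$ of the form
\[
f(a,b)=\beta_1^{[a]}\,\beta_2^{[b]}\,\tau^{[a][b]},
\]
where $\beta_1,\beta_2\ge\gamma$ and $0<\tau<1$.
\end{lemma}
\begin{proof}
Since $F(a,b)$ only depends on $[a]$ and $[b]$, we may write
\[
F(a,b)=c_0+c_1\psi(a)+c_2\psi(b)+c_3\psi(a)\psi(b).
\]
Here, $c_0>0$ is the mean of $F$.
Let $\theta=(\nu/\mu)^p\in(0,1)$.
The function $a\mapsto\mu^{-p}F(a,0)=1+\theta\psi(a)$ is realisable, and convolving with it preserves realisability.
Convolve $F$ with it $k$ times in each variable.
By \eqref{eq:conv}, the result is
\[
F_k(a,b)=c_0+\theta^kc_1\psi(a)+\theta^kc_2\psi(b)+\theta^{2k}c_3\psi(a)\psi(b).
\]
Its values are positive, and
\[
F_k(0,0)F_k(1,1)-F_k(1,0)F_k(0,1)=p^2\theta^{2k}(c_0c_3-c_1c_2).
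\]
The sign of this number is independent of $k$, and it is negative for $k=0$ by Proposition~\ref{prop:F}(ii).
Hence, $f=F_k/F_k(0,0)$ has the required form with
\[
\beta_1=\frac{F_k(1,0)}{F_k(0,0)},\qquad
\beta_2=\frac{F_k(0,1)}{F_k(0,0)},\qquad
\tau=\frac{F_k(0,0)F_k(1,1)}{F_k(1,0)F_k(0,1)}<1.
\]
Finally, $\beta_1,\beta_2\to1$ as $k\to\infty$.
\end{proof}

Fix an integer $C>64\ln p$.

\begin{lemma}
\label{lem:code}
Let $N\ge1$ and $L=CN$.
There are linear forms $\lambda_1,\lambda_1',\dotsc,\lambda_L,\lambda_L'$ on $\FF_p^N$ such that
\[
\sum_{i=1}^L[\lambda_i(x)]\,[\lambda_i'(y)]\ge L/8
\]
for all non-zero $x,y\in\FF_p^N$.
\end{lemma}
\begin{proof}
Choose the forms independently and uniformly at random.
For fixed non-zero $x$ and $y$, the summands are independent, and each equals $1$ with probability $(1-1/p)^2\ge1/4$.
By Hoeffding's inequality, their sum is less than $L/8$ with probability at most $\exp(-L/32)$.
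The claim follows since $p^{2N}\exp(-CN/32)<1$.
\end{proof}

We now construct the gadgets for edges and vertices.
A vertex will be assigned a vector, and it counts as selected if this vector is non-zero.
The large number of non-zero vectors outweighs their individual penalties.

\begin{prop}
\label{prop:gadgets}
Let $\Lambda>1$.
There are a vector space $A$, a realisable function $B$ on $A\times A$, and realisable functions $T_{ij}$ on $A$ (for $i,j\ge0$ with $i+j\le\Delta$) with the following properties.
\begin{enumerate}[(i)]
\item $B(0,0)=1$ and $T_{ij}(0)=1$.
\item $B(x,y)\le\Lambda^{-1}B(x,0)B(0,y)$ whenever $x\ne0$ and $y\ne0$.
\item $\displaystyle\sigma\Lambda\le\sum_{x\ne0}T_{ij}(x)\,B(x,0)^i\,B(0,x)^j\le\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:weak} with $\gamma=p^{-1/(2C\Delta)}$ to obtain $f$ and $\tau$.
Then choose $N$ so large that
\[
\tau^{CN/8}\le\Lambda^{-1}\qquad\text{and}\qquad(p^N-1)\,p^{-N/2}\ge\Lambda.
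\]
Let $A=\FF_p^N$ and $L=CN$.
Using the linear forms from Lemma~\ref{lem:code}, define
\[
B(x,y)=\prod_{i=1}^Lf\bigl(\lambda_i(x),\lambda'_i(y)\bigr).
\]
Then $B$ is realisable and $B(0,0)=1$.
For non-zero $x$ and $y$, we have $B(x,y)\le\tau^{L/8}B(x,0)B(0,y)$, which proves~(ii).

Both $B(x,0)$ and $B(0,x)$ are at least $\gamma^L=p^{-N/(2\Delta)}$.
Consequently, for $i+j\le\Delta$,
\[
\sum_{x\ne0}B(x,0)^iB(0,x)^j\ge(p^N-1)\,p^{-N/2}\ge\Lambda.
\]
Starting with the constant function $T=1$, multiply $T$ successively by
\[
\sigma^{[x_1]},\ \sigma^{[x_2]},\ \dotsc,\ \sigma^{[x_N]},\ \sigma^{[x_1]},\ \sigma^{[x_2]},\ \dotsc
\]
At each stage, $T$ is realisable and $T(0)=1$.
Each step multiplies $\sum_{x\ne0}T(x)B(x,0)^iB(0,x)^j$ by a number between $\sigma$ and $1$.
Each round of $N$ steps multiplies it by at most $\sigma$.
We may thus stop at the first stage at which the sum is at most $\Lambda$, and the sum is then at least $\sigma\Lambda$.
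Let $T_{ij}$ be the resulting function.
\end{proof}

Let $\Gamma=(V,E)$ be a sparse graph with $n$ vertices.
Orient its edges, and let $i(v)$ and $j(v)$ be the out-degree and in-degree of $v$.
For $x\in A^V$ and $U\subset V$, define
\begin{equation}
\label{eq:Phi}
\Phi(x)=\prod_{v\in V}T_{i(v)j(v)}(x_v)\prod_{(u,v)\in E}B(x_u,x_v),
\qquad
Z_U=\sum_{\supp(x)=U}\Phi(x).
\end{equation}
Let $Z(\Gamma)=\sum_{U\subset V}Z_U$.

\begin{prop}
\label{prop:Z}
We have $Z_U\le\Lambda^{\card U-e(U)}$ for all $U\subset V$.
Moreover,
\[
\sigma^n\Lambda^{\alpha(\Gamma)}\le Z(\Gamma)\le2^n\Lambda^{\alpha(\Gamma)}.
\]
\end{prop}
\begin{proof}
Let $\supp(x)=U$.
If $(u,v)$ is an edge with $x_u=0$ or $x_v=0$, then $B(x_u,x_v)=B(x_u,0)B(0,x_v)$.
For the remaining $e(U)$ edges, we apply Proposition~\ref{prop:gadgets}(ii).
Summing over $x$, we obtain
\[
Z_U\le\Lambda^{-e(U)}\prod_{v\in U}\ \sum_{y\ne0}T_{i(v)j(v)}(y)\,B(y,0)^{i(v)}B(0,y)^{j(v)},
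\]
with equality if $U$ is independent.
By Proposition~\ref{prop:gadgets}(iii), it follows that $Z_U\le\Lambda^{\card U-e(U)}$ for all $U$, and that $Z_U\ge(\sigma\Lambda)^{\card U}$ for independent $U$.
The upper bound for $Z(\Gamma)$ now follows from \eqref{eq:delete}, and the lower bound by considering an independent set of maximal size.
\end{proof}

\section{Proofs of Theorems~\ref{thm:count}--\ref{thm:sample}}
\label{s:proofs}

Let $c=2/\sigma$ and fix an integer $\Lambda$ with $\Lambda^\delta\ge8c^2$.
Fix the finitely many functions provided by Proposition~\ref{prop:gadgets}, together with networks realising them.
None of these data depends on $\Gamma$.

Given a sparse graph $\Gamma$ with $n$ vertices, take one copy of the appropriate network for each factor of $\Phi$ in \eqref{eq:Phi}, each copy with its own auxiliary variables.
In deterministic polynomial time, this yields a network $\cN$ on a space $X=A^V\oplus X_1$ and a rational number $\kappa>0$ such that
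\begin{equation}
\label{eq:realise}
\Phi(x)=\kappa\sum_{x_1\in X_1}w_\cN(x,x_1)\qquad(x\in A^V).
\end{equation}
There are at most $(1+\Delta/2)n$ factors.
The degree $d$ of $G_\cN$ thus satisfies $d\le Dn$ for a constant $D$ which only depends on $p$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \eqref{eq:realise} and Proposition~\ref{prop:network}(i),
\[
Z(\Gamma)=\kappa\,\card X\,\orb_r(G_\cN).
\]
Let $\varepsilon=1/D$.
An approximation of $\orb_r(G_\cN)$ within a factor $2^{\varepsilon d}$ then gives one of $Z(\Gamma)$ within a factor $2^n$.
The latter is NP-hard to find by Proposition~\ref{prop:Z} and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $(\Gamma,s)$ be an instance of the problem in Theorem~\ref{thm:gap}.
We may assume that $8^{-n}\le\eta/4$, since smaller instances can be solved by exhaustive search.
Apply the sampling algorithm to $G_\cN$ to obtain a colouring $\omega$.
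Draw $(x,x_1)$ uniformly from the subspace $S(\omega)$ of Proposition~\ref{prop:network}(ii), and let $U=\supp(x)$.
Accept if and only if
\[
\card U-e(U)>s-\delta n.
\]
If $\alpha(\Gamma)\le s-\delta n$, then we never accept, by \eqref{eq:delete}.

Let $\alpha(\Gamma)\ge s$.
Suppose first that the orbit of $\omega$ is exactly uniform.
By Proposition~\ref{prop:network}(ii) and \eqref{eq:realise}, each set $U$ then occurs with probability $Z_U/Z(\Gamma)$.
By Proposition~\ref{prop:Z}, the probability of rejection is at most
\[
\frac{2^n\Lambda^{s-\delta n}}{\sigma^n\Lambda^s}=(c\Lambda^{-\delta})^n\le8^{-n}.
\]
Our procedure only depends on the orbit of $\omega$.
With the given sampler, it therefore accepts with probability at least $\eta-8^{-n}\ge3\eta/4$.
Using fair coins to draw from $S(\omega)$ up to an error of $\eta/4$ in total variation, we still accept with probability at least $\eta/2$.
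A bounded number of repetitions gives a randomised polynomial-time algorithm with one-sided error for an NP-hard problem.
Thus, $\NP=\RP$.
\end{proof}

\section{Applications to linear orbits and zeta functions}
\label{s:app}

The enumeration of linear orbits of unipotent groups is studied in \cite{RosW} as a problem in which $q$ varies.
It is intractable over each fixed field too.

\begin{cor}
Fix a prime power $q$.
There exists $\varepsilon>0$ such that, given generators of a unipotent subgroup $G\le\GL_d(\FF_q)$, it is NP-hard to approximate the number of orbits of $G$ on $\FF_q^d$ within a factor $2^{\varepsilon d}$.
This holds even for groups of permutation matrices.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:count} with $r=q$ and with $p$ the characteristic of $\FF_q$.
Colourings are then vectors, and $p$-subgroups of $\GL_d(\FF_q)$ are unipotent.
\end{proof}

Finally, let $\mathfrak O$ be a compact discrete valuation ring with maximal ideal $\mathfrak P$ and residue field $\FF_q$.
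Formula \eqref{eq:mult} defines $\GG_\Gamma(R)$ for any commutative ring $R$, and the class-counting zeta function of $\GG_\Gamma$ over $\mathfrak O$ is the series $\sum_{i\ge0}\concnt(\GG_\Gamma(\mathfrak O/\mathfrak P^i))\,q^{-is}$.
The lower bounds for such zeta functions in \cite[\S 8.3]{Ros22} and \cite{CPR26} concern formulae that are uniform in $q$.
By Theorem~\ref{thm:classes}, the coefficient of $q^{-s}$ is \#P-hard to compute and NP-hard to approximate for each fixed ring $\mathfrak O$.

\end{document}
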